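\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathbb D}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\title[]{Canonical Metrics on the Teichm\"uller Space:\\ Estimates Uniform in the Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Liu, Sun and Yau \cite{lsy1}, \cite{lsy2} proved that the Teichm\"uller, Carath\'eodory, Bergman and K\"ahler-Einstein metrics on the Teichm\"uller space are equivalent to each other, and hence to the metric of McMullen \cite{mc}. Parts of this theorem were also obtained by Chen \cite{chen} and Yeung \cite{ye1}, and Yeung \cite{ye2} later treated all uniformly squeezing domains. The ratio of the Carath\'eodory metric to the Teichm\"uller metric lies between $1/3$ and $1$ in every genus, and Markovic \cite{mar} showed that it is not identically $1$. The other comparisons depend on the genus. The usual way to bound the K\"ahler-Einstein metric from above is to bound its determinant from above and its eigenvalues from below. This loses a factor which is at least exponential in the dimension. The peak section argument for the Bergman metric has a similar loss; see Hu and Miyachi \cite{hm} for explicit bounds on the Bergman kernel.

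Our main result is an upper bound for the K\"ahler-Einstein metric whose constant does not depend on the genus. It holds at every point, however degenerate the surface is. It implies that the K\"ahler-Einstein and Teichm\"uller metrics are equivalent with a constant linear in the genus. We know of no earlier subexponential bound for this constant. We also find the best lower constant, the exact order of the trace of the K\"ahler-Einstein metric with respect to McMullen's, and the exact order of the large scale distortion of the K\"ahler-Einstein and Bergman distances.

Section 2 contains the lower bound. In Section 3 we deform a surface inside a single disk or collar. This defines holomorphic maps on an open part of the Teichm\"uller space, and we construct a barrier function for that part whose complex Hessian is close to having bounded rank. In Section 4 we use the barrier to prove $C^0$ and $C^2$ estimates for the Monge-Amp\`ere equation in which the dimension does not appear. Section 5 adds up these local estimates, and Section 6 deals with distances and sharpness.

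To state the results, let $\T=\T_g$ be the Teichm\"uller space of closed surfaces of genus $g\geq2$, and let $n=3g-3$. {\it The letter $C$ always denotes an absolute constant}, which may change from line to line. The K\"ahler-Einstein metric $\omega$ is normalized by
\[
\omega_{i\bar j}=\partial_i\partial_{\bar j}\log\det(\omega_{k\bar l}),\qquad
\Vert v\Vert_{KE}^2=\omega_{i\bar j}v^i\bar v^j,
\]
and the Bergman metric is $\partial_i\partial_{\bar j}\log K$, where $K$ is the Bergman kernel. The Teichm\"uller norm $\Vert v\Vert_T$ is the least $L^\infty$ norm of a Beltrami differential representing $v$. A surface $X\in\T$ carries its metric of curvature $-1$, with area element $dA$. A simple closed geodesic $\gamma$ is called {\it short} if its length $\ell_\gamma$ is at most $10^{-4}$. In that case $N_\gamma$ is the collar about $\gamma$ whose boundary curves have length $2$. Sums over $\gamma$ run over the short geodesics.

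\begin{theorem}\label{main}
If $v\in T_X\T$ is represented by the Beltrami differential $\mu$, then
\[
\sqrt2\,\Vert v\Vert_T\leq\Vert v\Vert_{KE}\leq
C\Big(\int_X|\mu|\,dA+\sum_\gamma\Vert\mu\Vert_{L^\infty(N_\gamma)}\Big).
\]
In particular $\Vert v\Vert_{KE}\leq Cn\Vert v\Vert_T$. The constant $\sqrt2$ is optimal in every genus.
\end{theorem}

The second result concerns the Hermitian form
\[
h(v)=\int_X|\nu|^2\,dA+\sum_\gamma|\partial\log\ell_\gamma(v)|^2,
\]
where $\nu$ is the harmonic representative of $v$. This is the expression by which McMullen \cite{mc} compares his metric with the Teichm\"uller metric. It is the Weil-Petersson metric when $X$ has no short geodesic.

\begin{theorem}\label{trace}
At every point of $\T$ we have
\[
2n\leq\tr_h\omega+\tr_\omega h\leq Cn.
\]
\end{theorem}

\begin{cor}\label{most}
Let $0<\epsilon<1$. Every tangent space of $\T$ has a subspace of codimension at most $\epsilon n$ on which
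\[
C^{-1}\epsilon\,h\leq\omega\leq C\epsilon^{-1}h
\qquad\text{and}\qquad
\Vert v\Vert_{KE}\leq C\sqrt{n/\epsilon}\;\Vert v\Vert_T.
\]
\end{cor}

The last result shows that $\sqrt n$ is the true order of the distortion at large scales, for the Bergman metric as well.

\begin{theorem}\label{dist}
For all $X,Y\in\T$,
\begin{align*}
d_{KE}(X,Y)&\leq C\sqrt n\,\big(d_T(X,Y)+1\big),\\
d_B(X,Y)&\leq C\sqrt n\,\big(d_T(X,Y)+\sqrt{\log n}\,\big).
\end{align*}
For every $g$ and every $r>0$ there is a sequence of pairs of points along which $d_T\to r$, while $d_{KE}$ and $d_B$ both tend to $\sqrt{2n}\,r$.
\end{theorem}

The best possible pointwise statement would be $\Vert v\Vert_{KE}\leq C\sqrt n\,\Vert v\Vert_T$ for all $v$. We do not prove it. We obtain this order in the directions of Corollary \ref{most} and for distances at least $1$, while for an arbitrary vector the gap between $\sqrt n$ and $n$ remains. For the Bergman metric our result concerns only the distance.

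\section{The Lower Bound of the K\"ahler-Einstein Metric}

We write $\ddb u$ for the Hermitian form $(u_{i\bar j})$. The cotangent space at $X$ is the space $Q(X)$ of holomorphic quadratic differentials. The pairing is $q([\mu])=\int_Xq\mu\,dxdy$, and the norm dual to $\Vert\cdot\Vert_T$ is $\Vert q\Vert_1=\int_X|q|$. The following known facts are used throughout.

\begin{enumerate}
\item The Bers embedding at $X$ realizes $\T$ as a domain in an $n$-dimensional normed space, with $X=0$ and $B_2\subset\T\subset B_6$. Here $B_r$ is the ball of radius $r$ for the hyperbolic sup norm $|\cdot|$. The Teichm\"uller metric is the Kobayashi metric \cite{roy}, so
\begin{equation}\label{bers}
\tfrac17|v|\leq\Vert v\Vert_T\leq|v|\qquad\text{on }B_1.
\end{equation}
\item The harmonic representative $\nu$ of $v$ satisfies $\Vert\nu\Vert_\infty\leq3\Vert v\Vert_T$.
\item The metric $\omega$ is complete, has bounded curvature, and is equivalent to the Teichm\"uller metric, with constants depending on $g$ \cite{lsy1}, \cite{lsy2}. These constants will not enter our estimates.
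\item If $V$ is a nonvanishing local holomorphic vector field, the Bochner formula gives
\begin{equation}\label{boch}
\tr_\omega\ddb\log\Vert V\Vert^2_{KE}\geq1,
\end{equation}
with equality at points where $\nabla V=0$.
\end{enumerate}

Yau's Schwarz lemma \cite{yau1}, together with the bound for the Carath\'eodory metric, gives the lower bound of Theorem \ref{main} with $\sqrt2/3$ in place of $\sqrt2$. To get the sharp constant we run Yau's argument with the Teichm\"uller metric as the target. This needs the following known lemma. Its proof is the argument of Berndtsson and P\u aun \cite{bp}.

\begin{lemma}\label{psh}
The function $\log\Vert v\Vert_T$ is plurisubharmonic on the tangent bundle of $\T$.
\end{lemma}

{\bf Proof.} Let $t\mapsto(Y_t,v_t)$ be holomorphic near the closure of the unit disk $\D$. Choose $q\in Q(Y_0)$ with $\Vert q\Vert_1=1$ and $q(v_0)=\Vert v_0\Vert_T$. Among the holomorphic families $q_t\in Q(Y_t)$, $t\in\D$, with $q_0=q$, choose one which minimizes $m=\frac1\pi\int_\D\Vert q_t\Vert_1$. The weight $|q_t|^{-1}$ is a singular metric of semipositive curvature on the relative canonical bundle. The Ohsawa-Takegoshi theorem with optimal constant \cite{bl}, \cite{gz} gives an extension $q'_t$ of $q$ with
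\[
\frac1\pi\int_\D\int_{Y_t}\frac{|q_t'|^2}{|q_t|}\leq\int_{Y_0}\frac{|q|^2}{|q|}=1.
\]
Minimality and the Cauchy-Schwarz inequality give $m^2\leq m$. Since $q_t(v_t)$ is holomorphic and the logarithm is concave,
\[
\log\Vert v_0\Vert_T\leq\frac1\pi\int_\D\log|q_t(v_t)|
\leq\frac1\pi\int_\D\log\Vert v_t\Vert_T+\log m.
\]
As $m\leq1$ and the norm is continuous, the lemma follows.
\qed

\medskip
{\bf Proof of the lower bound in Theorem \ref{main}.} The Ricci curvature of $\omega$ is bounded below, so there is a smooth exhaustion $r\geq0$ of $\T$ whose Laplacian is bounded by some $C_g$ \cite[Chapter I]{sy}. For $\epsilon>0$ the function
\[
\log\big(\Vert v\Vert_T^2/\Vert v\Vert_{KE}^2\big)-\epsilon r
\]
attains its maximum at some $v\in T_Y\T$ with $\Vert v\Vert_{KE}=1$. Extend $v$ to a local holomorphic field $V$ with $\nabla V(Y)=0$. After adding a constant, the smooth function $\varphi=\log\Vert V\Vert_{KE}^2+\epsilon r$ touches $\log\Vert V\Vert_T^2$ from above at $Y$. By Lemma \ref{psh} we have $\ddb\varphi\geq0$ at $Y$.

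Write $v/\Vert v\Vert_T=[\bar q/|q|]$ with $\Vert q\Vert_1=1$, and locally $q=dz^2$. Along the Teichm\"uller disk of $q$, the differentials $q_t=(dz+t\,d\bar z)^2$ form a holomorphic family with $\Vert q_t\Vert_1=1-|t|^2$. So on this disk
\[
\varphi\geq\log|q_t(V)|^2-2\log(1-|t|^2),
\]
with equality at $t=0$. Hence at $Y$, by \eqref{boch},
\[
2\Vert v\Vert_T^2\leq\ddb\varphi(v)\leq\tr_\omega\ddb\varphi\leq1+C_g\epsilon.
\]
The maximum is therefore at most $\log((1+C_g\epsilon)/2)$. We let $\epsilon\to0$.
\qed

\section{The Surgery Maps and the Barrier Function}

We want to move a point of $\T$ by a holomorphic map which changes the surface in one place only. We use Schiffer variation in a disk (see \cite{ga}) and the complex twist in a collar. Such a map is defined as long as the disk or the collar stays embedded. This condition is almost insensitive to the distant parts of the surface, and Lemma \ref{barrier} makes that precise.

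Fix $X\in\T$. For a short geodesic $\gamma$ of length $\ell$, represent the universal cover of $X$ as the strip $|y|<\pi/2$, $z=x+iy$, with metric $|dz|/\cos y$, so that $\gamma$ acts by $z\mapsto z+\ell$. Then
\[
N_\gamma=\{\cos y>\ell/2\}/\ell\mathbb Z,\qquad\text{and we put}\qquad
N'_\gamma=\{\cos y>\ell\}/\ell\mathbb Z.
\]
By the collar theorem \cite[Chapter 4]{bu} there are at most $n$ short geodesics, and the $N_\gamma$ are embedded and disjoint. Each has area at most $4$. On $X_0=X\setminus\bigcup N'_\gamma$ the injectivity radius is at least an absolute constant $\epsilon_0>0$.

We use two models $\varpi:D\to X$ of the universal cover. In each we choose sets $A_r$ and two points $\zeta_1,\zeta_2\in\partial D$.
\begin{enumerate}
\item[(a)] {\it The model at a point $p\in X_0$.} Let $R=2\cdot10^4/\tanh\epsilon_0$, $D=\{|\zeta|<R\}$ and $\varpi(0)=p$. Put $A_r=\{|\zeta|<r\}$, $\zeta_1=-R$ and $\zeta_2=R$.
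\item[(b)] {\it The model at a short geodesic $\gamma$.} Let $D$ be the strip above in the coordinate $\zeta=10^4z$, and let $\tau=10^4\ell\leq1$. Put $A_r=\{|\Im\zeta|<r\}/\tau\mathbb Z$, $\zeta_1=5000\pi i$ and $\zeta_2=\zeta_1+k\tau$, where $k$ is an integer with $1\leq k\tau\leq2$.
\end{enumerate}

Fix one model, with deck group $\Gamma$. Let $f:X\to Y$ be quasiconformal with Beltrami coefficient $\mu$. Let $w^\mu$ be the quasiconformal homeomorphism of $\mathbb C$ which fixes $\zeta_1,\zeta_2$ and has coefficient $\varpi^*\mu$ on $D$ and $0$ elsewhere. Put
\[
D_Y=w^\mu(D),\qquad\varpi_Y=f\circ\varpi\circ(w^\mu)^{-1}:D_Y\to Y.
\]
This is a holomorphic universal covering. Its deck transformations are $\alpha_Y=w^\mu\alpha(w^\mu)^{-1}$ for $\alpha\in\Gamma$. These objects depend only on $Y\in\T$, since a quasiconformal map of $X$ homotopic to the identity has a lift which extends by the identity outside $D$. This is the construction of the Bers fiber space \cite{be}: the set $\{(Y,\zeta):\zeta\in D_Y\}$ is open, and the maps $\varpi_Y$ form a holomorphic covering of the universal curve. In model (b), $w^\mu$ conjugates $\zeta\mapsto\zeta+\tau$ to a translation, which is again $\zeta\mapsto\zeta+\tau$ because $\zeta_1$ and $\zeta_2$ are fixed.

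Let $\lambda|d\zeta|^2$ be the hyperbolic metric of $D_Y$ and let $\Psi(Y,\zeta)=\log\lambda$. By the Schwarz lemma and Koebe's theorems,
\begin{equation}\label{koebe}
\frac1{2\operatorname{dist}(\zeta,\partial D_Y)}\leq\sqrt\lambda\leq
\frac2{\operatorname{dist}(\zeta,\partial D_Y)},\qquad|\Psi_\zeta|\leq2\sqrt\lambda.
\end{equation}
For those $Y$ with $0\in D_Y$ we define
\[
u_0(Y)=\Psi(Y,0)+2\log5000,\qquad
u_\alpha(Y)=2\log\frac{100}{|\alpha_Y(0)|}\quad(\alpha\in\Gamma\setminus\{1\}).
\]
In model (a) the index $\alpha$ runs over $\{0\}\cup(\Gamma\setminus\{1\})$. In model (b) we use only the index $0$. The functions $u_\alpha$ with $\alpha\neq0$ are pluriharmonic. We call $\alpha$ {\it active} at $Y$ if $u_\alpha(Y)\geq-1$. Our choices ensure that no index is active at $X$. For $t=0,1$ let
\[
U_t=\{Y\in\T:\ 0\in D_Y\text{ and }u_\alpha(Y)<t\text{ for all }\alpha\}.
\]

\begin{lemma}\label{geom}
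Let $Y\in U_1$ and let $\xi\in T_Y\T$ have harmonic representative $\nu$.
\begin{enumerate}
\item The map $\varpi_Y$ is defined and injective on $A_2$.
\item At most $C$ indices are active, and these satisfy $|\partial u_\alpha(\xi)|\leq C\Vert\xi\Vert_T$.
\item We have $\ddb u_0(\xi)=c(\xi)+|l(\xi)|^2$. Here $l$ is linear with $|l(\xi)|\leq C\Vert\xi\Vert_T$, and $c(\xi)$ is the value at $\varpi_Y(0)$ of $2(2-\Delta)^{-1}|\nu|^2$, where $\Delta$ is the hyperbolic Laplacian of $Y$.
\end{enumerate}
Moreover $U_0$ and $U_1$ are open, and there is an absolute $\delta\in(0,1)$ such that the Teichm\"uller $\delta$-neighborhood of $U_0$ lies in $U_1$.
\end{lemma}

{\bf Proof.} Let $d=\operatorname{dist}(0,\partial D_Y)$. From $u_0<1$ and \eqref{koebe} we get $d\geq1500$.

In model (a) we have $|\alpha_Y(0)|>60$ for every nontrivial deck transformation. So the points of the orbit of $0$ are at hyperbolic distance at least $30/(d+60)$ from each other. A deck transformation which identifies two points of $A_2$ moves $0$ by at most $8/(d-2)$, which is smaller. This proves (1). If $\alpha\neq0$ is active, then $|\alpha_Y(0)|<165$, so $\alpha_Y(0)$ is within hyperbolic distance $330/(d-165)$ of $0$. Comparing areas bounds the number of such $\alpha$. For them \eqref{koebe} also gives $|\alpha_Y'(0)|\leq C$.

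In model (b), periodicity and \eqref{koebe} give $\sqrt\lambda<1/700$ on $|\Im\zeta|\leq2$. Suppose a deck transformation takes a point $\zeta$ of this strip to a point $\zeta'$ of it. Composing with a power of $\gamma$, we may assume $|\zeta-\zeta'|\leq5$. Then this transformation and $\gamma$ both move $\zeta$ by less than $1/100$, so by the collar theorem they generate a cyclic group. Since $\gamma$ is primitive, (1) follows.

Now let $Y_s$ be the deformation of $Y$ by $s\nu$. Then $D_{Y_s}=W^s(D_Y)$, where $W^s$ fixes $\zeta_1,\zeta_2$ and has coefficient $s\nu$ on $D_Y$ and $0$ elsewhere. Its derivative at $s=0$ is \cite[Chapter V]{ah}
\[
a(\zeta)=-\frac1\pi\int_{D_Y}\frac{(\zeta-\zeta_1)(\zeta-\zeta_2)\,\nu(z)}{(z-\zeta_1)(z-\zeta_2)(z-\zeta)}\,dxdy,
\qquad a_{\bar\zeta}=\nu.
\]
For $|\zeta|\leq200$ the three poles lie in a fixed bounded set and are at least $1$ apart. Hence $|a(\zeta)|\leq C\Vert\xi\Vert_T$ there. Since $\lambda\bar\nu$ is holomorphic, \eqref{koebe} and Cauchy's estimate give $|\nabla\nu|\leq C\Vert\xi\Vert_T$ on $|\zeta|\leq1$. The Cauchy-Pompeiu formula then gives $|a_\zeta(0)|\leq C\Vert\xi\Vert_T$. Differentiating $\alpha_{Y_s}\circ W^s=W^s\circ\alpha_Y$ we find
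\[
\partial_s\alpha_{Y_s}(0)\big|_{s=0}=a(\alpha_Y(0))-\alpha_Y'(0)a(0).
\]
This proves (2) for $\alpha\neq0$.

For $u_0$ we use the variation formulas for the hyperbolic metric \cite{wo}, \cite{sch}. They say that $\partial_s-(\Psi_{s\bar\zeta}/\Psi_{\zeta\bar\zeta})\partial_\zeta$ is the lift of $\partial_s$ to the universal curve whose $\bar\partial$ along the fiber is harmonic, and that
\[
\Psi_{s\bar s}-|\Psi_{s\bar\zeta}|^2/\Psi_{\zeta\bar\zeta}=2(2-\Delta)^{-1}|\nu|^2.
\]
Such a lift is unique, because $Y$ has no nonzero holomorphic vector field. The field $\partial_s+a\partial_\zeta$ is one. Since $\Psi_{\zeta\bar\zeta}=\lambda/2$, we get $\Psi_{s\bar\zeta}=-a\lambda/2$. This proves (3) with $l(\xi)=a(0)\sqrt{\lambda(0)/2}$. Differentiating the same identity in $\zeta$ gives $\Psi_s=-a_\zeta-a\Psi_\zeta$, which proves (2) for $\alpha=0$.

Finally, $\mathbb C\setminus D_Y$ moves continuously with $Y$. So the closure of $U_1$ lies in the open set where $D_Y\supset\{|\zeta|\leq200\}$. On that set only finitely many indices are active near each point, so $u=\max(-1,\max_\alpha u_\alpha)$ is continuous. By (2) it is $C$-Lipschitz along paths in $U_1$. The last assertion follows.
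\qed

\medskip
For $Y\in U_1$ and $b\in\D$, let $F(Y,b)=F_b(Y)$ be the deformation of $Y$ by the Beltrami differential which equals $b\,d\bar\zeta/d\zeta$ on $\varpi_Y(A_1)$ and $0$ elsewhere.

\begin{lemma}\label{surg}
The map $F:U_1\times\D\to\T$ is holomorphic and $F_0$ is the identity. If $Y\in U_0$ and $|b|<b_0=\delta/14$, then
\[
\tfrac1{14}\Vert\xi\Vert_T\leq\Vert dF_b(\xi)\Vert_T\leq11\Vert\xi\Vert_T\qquad(\xi\in T_Y\T).
\]
\end{lemma}

{\bf Proof.} In model (a) let $f_b=\zeta+b\bar\zeta$ on $A_1$ and $f_b=\zeta+b/\zeta$ outside. In model (b) let $f_b=(\zeta+b\bar\zeta)/(1+b)$ on $A_1$ and $f_b=\zeta\mp2ib/(1+b)$ for $\pm\Im\zeta\geq1$. The surface $F(Y,b)$ is obtained by gluing $f_b(A_2)$ to $Y\setminus\varpi_Y(\overline{A_1})$ by the map $f_b\circ\varpi_Y^{-1}$. On the overlap this map is holomorphic in all variables. So we have a holomorphic family of marked surfaces, and $F$ is holomorphic.

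Use the Bers embedding at $Y$. By \eqref{bers} we have $B_\delta\subset U_1$. For $Z\in B_\delta$ the Schwarz lemma in $b$ gives $|F(Z,b)-Z|\leq7|b|$. By Cauchy's estimate, $dF_b-I$ has norm at most $7|b|/\delta\leq1/2$ at $Y$. Now apply \eqref{bers}.
\qed

\medskip
Fix a smooth convex function $\chi$ on $(-\infty,0)$ which vanishes for $t\leq-1$ and equals $t^{-8}$ near $0$. Then
\[
0\leq\chi'\leq C(1+\chi)^{9/8},\qquad0\leq\chi''\leq C(1+\chi)^{5/4}.
\]
The {\it barrier function} is
\[
\Pi=\sum_\alpha\chi(u_\alpha).
\]
It is smooth, nonnegative and plurisubharmonic on $U_0$. It vanishes at $X$ and tends to $\infty$ at every boundary point of $U_0$ in $\T$.

\begin{lemma}\label{barrier}
Let $Y\in U_0$. Let $(S,\sigma)$ be a finite dimensional Hermitian space and let $P:S\to T_Y\T$ be linear, with $\Vert Pe\Vert_T\leq10|e|_\sigma$. Pull back forms by $P$. Then at $Y$
\[
\log\det(I+\sigma^{-1}\ddb\Pi)\leq C(1+\Pi)^{3/4}.
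\]
If $\Pi(Y)\leq1$, then also $\tr_\sigma\ddb\Pi+|\partial\Pi|_\sigma^2\leq C$.
\end{lemma}

{\bf Proof.} By Lemma \ref{geom}, $\ddb\Pi$ is the sum of $\chi'(u_0)c$ and at most $C$ nonnegative forms of rank at most one. Each of the latter has trace at most $C(1+\Pi)^{5/4}$.

To study $c$, uniformize $Y$ by $\D$ so that $0$ lies over $\varpi_Y(0)$. Write $\bar\nu=(1-|z|^2)^2\sum_{k\geq0}\varphi_kz^k$. The kernel of $(2-\Delta)^{-1}$ on the hyperbolic plane is positive and radial, has a logarithmic pole, and is $O(e^{-2r})$ at large distance $r$. Thus $c=\int_\D G(|z|)|\nu|^2\,dxdy$ with $0\leq G(t)\leq C(1+\log\frac1t)$. It follows that
\[
c=\sum_{k\geq0}c_k|\varphi_k|^2,\qquad0\leq c_k\leq C(k+1)^{-5}.
\]
For each $z$, the functional $e\mapsto\nu(z)$ on $S$ has norm at most $30$, so $\tr_\sigma|\nu(z)|^2\leq900$. Put $t_k=\tr_\sigma|\varphi_k|^2$. Averaging over $|z|=r$ gives $\sum t_kr^{2k}\leq900(1-r^2)^{-4}$. Hence $\sum_{k<N}t_k\leq CN^4$ for $N\geq1$. Summing over dyadic blocks we obtain
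\[
\tr_\sigma c\leq C,\qquad\sum_{k\geq N}c_kt_k\leq C/N.
\]
The first inequality and Lemma \ref{geom} prove the second assertion.

For nonnegative Hermitian matrices we have
\[
\det(I+A+B)\leq\det(I+A)\det(I+B).
\]
Split $c$ at $k=N$. The first part has rank at most $N$, so for $M\geq0$
\[
\log\det(I+M\sigma^{-1}c)\leq N\log(1+CM)+CM/N.
\]
With $N=\lceil\sqrt{1+M}\,\rceil$ this is at most $C(1+M)^{2/3}$. For $M=\chi'(u_0)$ we get $C(1+\Pi)^{3/4}$. The forms of rank one add at most $C\log(2+\Pi)$.
\qed

\section{The Dimension-Free Estimates}

We keep the model of Section 3. Let $V=\partial_bF|_{b=0}$, a holomorphic vector field on $U_1$. In any holomorphic coordinates put $\phi=\log\det(\omega_{i\bar j})$. The quantity
\[
\operatorname{div}V=\partial\phi(V)+\tr DV
\]
does not depend on the coordinates. The goal of this section is the following.

\begin{theorem}\label{local}
We have $\Vert V(X)\Vert_{KE}\leq C$ and $|\operatorname{div}V(X)|\leq C$.
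\end{theorem}

As in Yau's work \cite{yau2}, a $C^0$ estimate comes first. For the $C^2$ estimate we compare the solution with an average of its translates, an idea which goes back to Bedford and Taylor \cite{bt}. The test function is of the type used by Chou and Wang \cite{cw}.

We use Omori's maximum principle \cite{om} in the following form. Let $\varphi$ be smooth and bounded above on an open subset of a complete K\"ahler manifold of bounded curvature, and suppose that $\varphi\to-\infty$ at every boundary point. Then there is a sequence of points along which $\varphi\to\sup\varphi$, $|\partial\varphi|\to0$, and $\ddb\varphi$ is at most $o(1)$ times the metric. This reduces to the usual form by truncating $\varphi$ smoothly from below.

On $U_0\times\{|b|<b_0\}$ define
\[
\omega_b=F_b^*\omega,\qquad\Phi(Y,b)=\log\det(\omega^{-1}\omega_b),\qquad
\rho=\Vert\partial_bF\Vert_{KE}^2.
\]
By Lemma \ref{surg} and the lower bound of Theorem \ref{main},
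\begin{equation}\label{dom}
\Vert\xi\Vert_T\leq|\xi|_\omega,\qquad\Vert\xi\Vert_T\leq10|\xi|_{\omega_b}.
\end{equation}
Also $\Vert\partial_bF\Vert_T\leq(1-|b|^2)^{-1}$ by the Schwarz lemma. Thus $\Phi$ and $\rho$ are smooth and bounded, for the moment by constants depending on $g$. In coordinates $\Phi=\phi\circ F+\log|\det dF_b|^2-\phi$. So on the product the Einstein equation gives
\begin{equation}\label{ma}
\ddb\Phi=F^*\omega-\omega,
\end{equation}
where the last term is pulled back from $U_0$. In particular $\Phi_{b\bar b}=\rho$.

\begin{lemma}\label{c0}
We have $|\Phi(Y,b)|\leq\Pi(Y)+C$.
\end{lemma}

{\bf Proof.} Fix $b$ and apply the maximum principle to $\Phi-\Pi$ on $U_0$. Along the resulting sequence, \eqref{ma} gives $\omega_b\leq(1+o(1))\omega+\ddb\Pi$. Take determinants and use Lemma \ref{barrier} with $\sigma=\omega$. We get
\[
\Phi-\Pi\leq C(1+\Pi)^{3/4}-\Pi+o(1)\leq C+o(1).
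\]
So $\sup(\Phi-\Pi)\leq C$. For $-\Phi-\Pi$ the maximum principle gives $(1-o(1))\omega\leq\omega_b+\ddb\Pi$. We conclude in the same way, now with $\sigma=\omega_b$, which \eqref{dom} allows.
\qed

\medskip
Let $b_1=b_0/2$, and fix a smooth radial probability measure $\theta$ on $\mathbb C$ supported in $|t|<b_1$. For $Y\in U_0$ and $|b|<b_1$ put
\[
\widetilde\Phi(Y,b)=\int\Phi(Y,b+t)\,d\theta(t),\qquad E=\widetilde\Phi-\Phi,\qquad
\eta=1-\Pi-|b|^2/b_1^2.
\]
Since $\Phi$ is subharmonic in $b$, Lemma \ref{c0} gives an absolute constant $C_1\geq1$ such that
\begin{equation}\label{moll}
0\leq E\leq C_1,\qquad\widetilde\Phi_{b\bar b}\leq C_1\qquad\text{where }\eta>0.
\end{equation}
Let $f=\log(\rho/C_1)-1$ and $W=\{\eta>0,\ f>0\}$. Note that $\rho>1$ on $W$.

The form $F^*\omega$ is degenerate, so we take traces on a hyperplane. At $(Y,b)\in W$ let
\[
H=\{\xi\in T_Y\T:\ dF_b(\xi)\perp\partial_bF\},\qquad S=H\oplus\mathbb C\partial_b,\qquad
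\sigma=F^*\omega|_S.
\]
Then $dF$ maps $S$ isomorphically onto $T_{F(Y,b)}\T$, and
\begin{equation}\label{split}
|\xi+\beta\partial_b|_\sigma^2=|\xi|_{\omega_b}^2+\rho|\beta|^2\qquad(\xi\in H).
\end{equation}
For a function $\varphi$ we write $L\varphi=\tr_\sigma(\ddb\varphi|_S)$, and we write $|\partial\varphi|$ for the $\sigma$-norm of $\partial\varphi|_S$.

\begin{lemma}\label{L}
On $W$ we have $Lf\geq0$, $LE\geq f$, $L\eta\geq-C$ and $|\partial\eta|\leq C$.
\end{lemma}

{\bf Proof.} The restriction of $F$ to a small complex hypersurface tangent to $S$ is a biholomorphism onto an open set. It turns $\partial_bF$ into a holomorphic vector field. So $Lf\geq1$ by \eqref{boch}. The bounds for $\eta$ follow from \eqref{dom}, \eqref{split} and Lemma \ref{barrier}, with $P$ the projection to $T_Y\T$.

Identify the tangent spaces at the points $(Y,b+t)$ by translation. Let $\sigma_t$ be the restriction to the fixed space $S$ of the form $F^*\omega$ at $(Y,b+t)$, and let $\widetilde\sigma=\int\sigma_t\,d\theta(t)$. In Bers coordinates and a fixed basis of $S$,
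\[
\log\det\sigma_t=\phi(F(Y,b+t))+\log\big|\det(dF_{(Y,b+t)}|_S)\big|^2.
\]
This is subharmonic in $t$. Since $\log\det$ is concave, we get $\det\widetilde\sigma\geq\det\sigma$. So the eigenvalues $\kappa_1\leq\dots\leq\kappa_n$ of $\widetilde\sigma$ with respect to $\sigma$ have product at least $1$. Testing on $\partial_b$ and using \eqref{moll} gives $\kappa_1\leq C_1/\rho$. By \eqref{ma} we have $\ddb E|_S=\widetilde\sigma-\sigma$. Therefore
\[
LE=\sum(\kappa_i-1)\geq\sum(\kappa_i-1-\log\kappa_i)\geq-1-\log\kappa_1\geq f,
\]
because each term of the second sum is nonnegative.
\qed

\medskip
{\bf Proof of Theorem \ref{local}.} We claim that $\eta^2f\leq C$ on $W$. We may assume that $W$ is not empty. Let $\vartheta(t)=-\frac12\log(2C_1-t)$. On $[0,C_1]$ it is bounded, and it satisfies $\vartheta''=2(\vartheta')^2$ and $\vartheta'\geq1/(4C_1)$. Apply the maximum principle on $W\subset(\T\times\mathbb C,\omega+|db|^2)$ to
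\[
\varphi=2\log\eta+\log f+\vartheta(E).
\]
By \eqref{dom} and \eqref{split}, the product metric on $S$ is at most a multiple of $\sigma$ depending only on $g$. So along a maximizing sequence we have $|\partial\varphi|=o(1)$ and $L\varphi\leq o(1)$. The first relation gives
\[
\frac{|\partial f|^2}{f^2}\leq2(\vartheta')^2|\partial E|^2+\frac C{\eta^2}+o(1).
\]
The second relation and Lemma \ref{L} now give
\[
o(1)\geq-\frac C{\eta^2}-\frac{|\partial f|^2}{f^2}+\vartheta'f+\vartheta''|\partial E|^2
\geq\frac f{4C_1}-\frac C{\eta^2}-o(1).
\]
So $\eta^2f\leq C+o(1)$ along the sequence. Hence $\sup\varphi\leq C$, which proves the claim.

Since $\Pi(X)=0$, it follows that $\rho(X,b)\leq C$ for $|b|\leq b_1/2$. At $b=0$ this is the first assertion. On this disk the function $\Phi(X,\cdot)$ and its Laplacian $4\rho$ are both bounded by $C$. Hence so is its gradient at the center. Finally $\Phi_b(X,0)=\operatorname{div}V(X)$.
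\qed

\section{The Upper Bound and the McMullen Metric}

Denote by $V_p$ and $V_\gamma$ the fields $V$ of the models (a) and (b), and by $v_p$ and $v_\gamma$ their values at $X$. We choose the coverings in model (a) measurably in $p$. By Theorem \ref{local},
\begin{equation}\label{atoms}
\Vert v_p\Vert_{KE}\leq C,\qquad\Vert v_\gamma\Vert_{KE}\leq C.
\end{equation}
The next lemma shows that these vectors control all others.

\begin{lemma}\label{dec}
Let $q\in Q(X)$ and put $m_\gamma=\int_{N_\gamma\setminus N'_\gamma}|q(v_p)|\,dA(p)$. For every bounded Beltrami differential $\mu$,
\begin{align*}
|q([\mu])|\leq{}&C\int_{X_0}|q(v_p)|\,|\mu(p)|\,dA(p)+C\sum_\gamma m_\gamma\int_{N'_\gamma}|\mu|\,dA\\
&+C\sum_\gamma|q(v_\gamma)|\,\Big|\frac1{\ell_\gamma}\int_{N'_\gamma}\mu\,dxdy\Big|.
\end{align*}
\end{lemma}

{\bf Proof.} By the mean value property, $|q(v_p)|$ is $4\pi R^{-2}$ times the hyperbolic norm of $q$ at $p$. This handles the integral of $q\mu$ over $X_0$, and it shows that $\int_{N_\gamma\setminus N'_\gamma}|q|\leq Cm_\gamma$.

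On $N_\gamma$ write $q=(q_0+\psi)dz^2$ with $\psi=\sum_{k\neq0}q_ke^{2\pi ikz/\ell}$ and $\ell=\ell_\gamma$. Then $q(v_\gamma)=2\cdot10^{-4}\ell q_0$, so $q_0$ contributes the last term. Let $N'_\gamma=\{|y|<y_1\}$. The collar $N_\gamma$ contains $\{|y|<y_1+\ell/2\}$. Computing the Fourier coefficients on the circles $y_1+\ell/4<|y|<y_1+\ell/2$ gives
\[
|q_k|\leq C\ell^{-2}m_\gamma\,e^{-2\pi|k|(y_1+\ell/4)/\ell}.
\]
On $N'_\gamma$ put $t=(y_1-|y|)/\ell$, so that $\cos y\leq\ell(1+t)$. The hyperbolic norm of $\psi\,dz^2$ there is
\[
|\psi|\cos^2y\leq Cm_\gamma(1+t)^2e^{-2\pi t}\leq Cm_\gamma.
\]
So $\psi$ contributes the middle term.
\qed

\medskip
{\bf Proof of the upper bound in Theorem \ref{main}.} Let $q$ have norm $1$ in the metric dual to $\omega$. By \eqref{atoms}, the numbers $|q(v_p)|$, $|q(v_\gamma)|$ and $m_\gamma$ are at most $C$. The Euclidean area of $N'_\gamma$ is less than $\pi\ell_\gamma$. So Lemma \ref{dec} gives the stated bound for $|q(v)|$, and we take the supremum over $q$. To obtain $Cn\Vert v\Vert_T$, choose $\mu$ with $\Vert\mu\Vert_\infty=\Vert v\Vert_T$, and recall that $X$ has area $4\pi(g-1)$ and at most $n$ short geodesics.
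\qed

\medskip
{\bf Proof of Theorem \ref{trace}.} The lower bound is $t+t^{-1}\geq2$, applied to the eigenvalues. For the upper bound we use Gardiner's formula \cite{ga}. In the strip coordinate it reads
\begin{equation}\label{gard}
|\partial\ell_\gamma([\mu])|=\frac1\pi\Big|\int_{-\pi/2}^{\pi/2}\int_0^{\ell_\gamma}\mu\,dxdy\Big|.
\end{equation}
In particular $|\partial\log\ell_\gamma(v)|\leq\Vert v\Vert_T$. Also $|\nu(p)|\leq3\Vert v\Vert_T$. So the lower bound of Theorem \ref{main} gives
\[
\tr_\omega h\leq\tfrac92\operatorname{Area}(X)+\tfrac12n\leq Cn.
\]

If $\nu$ is harmonic, its mean in $x$ is a constant multiple of $\cos^2y$. Thus \eqref{gard} gives
\[
\Big|\frac1{\ell_\gamma}\int_{N'_\gamma}\nu\,dxdy\Big|\leq\pi|\partial\log\ell_\gamma(v)|.
\]
Apply Lemma \ref{dec} with $\mu=\nu$, and then the Cauchy-Schwarz inequality. We find that the form $h^*$ dual to $h$ satisfies
\[
h^*(q)\leq C\int_{X_0}|q(v_p)|^2\,dA+C\sum_\gamma|q(v_\gamma)|^2.
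\]
Sum this over a basis of $Q(X)$ which is orthonormal for the dual of $\omega$. By \eqref{atoms},
\[
\tr_h\omega\leq C\int_{X_0}\Vert v_p\Vert_{KE}^2\,dA+C\sum_\gamma\Vert v_\gamma\Vert_{KE}^2\leq Cn.
\]
\qed

\medskip
{\bf Proof of Corollary \ref{most}.} By Theorem \ref{trace}, at most $\epsilon n$ eigenvalues of $\omega$ with respect to $h$ lie outside $[\epsilon/C,C/\epsilon]$. Take the span of the other eigenvectors, and note that $h(v)\leq Cn\Vert v\Vert_T^2$.
\qed

\section{The K\"ahler-Einstein Distance and the Bergman Distance}

Both metrics have potentials which vary by $O(n)$ on a Teichm\"uller ball of definite size. So a holomorphic disk of definite size has area $O(n)$, and a typical curve in it has length $O(\sqrt n)$. More care is needed near the two given endpoints. For the K\"ahler-Einstein metric we use a gradient estimate there.

\begin{lemma}\label{grad}
In any Bers embedding, $\phi=\log\det(\omega_{i\bar j})$ satisfies $|\partial\phi(v)|\leq Cn|v|$ on $B_{3/4}$.
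\end{lemma}

{\bf Proof.} Let $X\in B_{3/4}$ and $v\in T_X\T$ with $|v|=1$. We use the models based at $X$. Since $\Vert v\Vert_T\leq1$, Lemma \ref{dec} gives
\[
|q(v)|\leq C\int_{X_0}|q(v_p)|\,dA+C\sum_\gamma|q(v_\gamma)|\qquad(q\in Q(X)).
\]
By the Hahn-Banach theorem there are a measurable function $e(p)$ and numbers $e_\gamma$, all bounded by $C$, such that the field
\[
Z=\int_{X_0}e(p)V_p\,dA(p)+\sum_\gamma e_\gamma V_\gamma
\]
satisfies $Z(X)=v$. It is holomorphic on the Teichm\"uller $\delta$-ball about $X$. Theorem \ref{local} gives $|\operatorname{div}Z(X)|\leq Cn$.

Let $d_T(X,Y)<\delta'$, and let $f:X\to Y$ be the Teichm\"uller map, with coefficient $\mu$. By compactness of normalized quasiconformal maps, we can choose an absolute $\delta'\leq\min(\delta,1/4)$ such that $(w^\mu)^{-1}(A_1)\subset A_2$ in every model. Then $\varpi_Y(A_1)\subset f(\varpi(A_2))$. The set $\varpi(A_2)$ lies in the hyperbolic unit ball $B(p,1)$ in model (a), and in $N_\gamma$ in model (b). So for $q\in Q(Y)$, by Fubini's theorem,
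\[
|q(Z(Y))|\leq C\int_{X_0}\Big(\int_{f(B(p,1))}|q|\Big)dA(p)+C\sum_\gamma\int_{f(N_\gamma)}|q|\leq C\Vert q\Vert_1.
\]
By \eqref{bers} we get $|Z|\leq C$ on $X+B_{\delta'}$. Cauchy's estimate bounds the operator norm of $DZ(X)$, and hence its eigenvalues, by $C$. Thus $|\tr DZ(X)|\leq Cn$. The lemma follows from $\partial\phi(v)=\operatorname{div}Z(X)-\tr DZ(X)$.
\qed

\begin{lemma}\label{disk}
Let $j:\D\to\T$ be holomorphic. For both metrics we have $\int_{|t|<1/20}\Vert j'\Vert^2\leq Cn$. Moreover
\[
\int_{|t|<1/20}\frac{\Vert j'\Vert_{KE}}{|t|}\leq C\sqrt n,\qquad
\int_{|t|<1/20}\frac{\Vert j'\Vert_B}{|t|}\leq C\sqrt{n\log n}.
\]
The integrals are with respect to Euclidean area.
\end{lemma}

{\bf Proof.} Use the Bers embedding at $j(0)$, so that $|j(t)|\leq6|t|$. If $u$ is a potential of the metric, Jensen's formula says
\begin{equation}\label{jensen}
\frac2\pi\int_{|t|<r}\Vert j'\Vert^2\log\frac r{|t|}
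=\frac1{2\pi}\int_0^{2\pi}u(j(re^{is}))\,ds-u(0).
\end{equation}
With $u=\phi$, Lemma \ref{grad} and \eqref{jensen} at radius $2r$ give $\int_{|t|<r}\Vert j'\Vert^2_{KE}\leq Cnr$ for $r\leq1/20$. So the integral of $\Vert j'\Vert_{KE}/|t|$ over $r/2<|t|<r$ is at most $C\sqrt{nr}$. We sum over dyadic $r$.

Next take $u=\log K$. For $Y\in B_1$ we have $Y+B_1\subset\T\subset B_6$, and therefore
\[
K(Y)\leq1/\operatorname{vol}(B_1)\leq6^{2n}K(0).
\]
As in \cite{lsy2}, Cauchy's estimate for holomorphic functions of unit $L^2$ norm gives $\Vert v\Vert_B\leq6^n|v|$ at the origin. Since the base point is arbitrary, $\Vert v\Vert_B\leq7\cdot6^n\Vert v\Vert_T$ on all of $\T$. Hence the disk $|t|<6^{-n}$ contributes at most $C$ to the integral of $\Vert j'\Vert_B/|t|$. By \eqref{jensen},
\[
\int_{|t|<1/7}\Vert j'\Vert_B^2\log\frac1{7|t|}\leq Cn.
\]
This gives the area bound. By the Cauchy-Schwarz inequality, the annulus $6^{-n}<|t|<1/20$ contributes at most
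\[
C\sqrt n\,\Big(\int_{6^{-n}}^{1/20}\frac{dr}{r\log\frac1{7r}}\Big)^{1/2}\leq C\sqrt{n\log n}.
\]
\qed

\medskip
{\bf Proof of the inequalities in Theorem \ref{dist}.} Let $d=d_T(X,Y)$. Parametrize the Teichm\"uller disk through $X$ and $Y$ by a map $\iota$ on the strip $|\Im z|<\pi/4$, with $\iota(0)=X$ and $\iota(d)=Y$. Lemma \ref{disk} applies to $t\mapsto\iota(s+\operatorname{artanh}t)$ for every real $s$. Let $\Sigma$ be the $\frac1{100}$-neighborhood of the segment $[0,d]$. Covering it by $C(d+1)$ disks, we get for either metric
\[
\int_\Sigma\Vert\iota'\Vert^2\leq Cn(d+1),\qquad\text{and so}\qquad
\int_\Sigma\Vert\iota'\Vert\leq C\sqrt n\,(d+1).
\]
For $|w|<1/100$ apply the triangle inequality to the points $X$, $\iota(w)$, $\iota(d+w)$, $Y$, and average over $w$. Using horizontal segments, the mean of the middle distance is at most $C\int_\Sigma\Vert\iota'\Vert$. Using the radii of the disks with $s=0$ and $s=d$, the means of the other two distances are at most $C\int_{|t|<1/20}\Vert j'\Vert/|t|$ for the corresponding maps $j$. Lemma \ref{disk} bounds these integrals.
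\qed

\medskip
{\bf Proof of the sharpness statements in Theorems \ref{main} and \ref{dist}.} Let $\mathbb H_s=\{\Im\tau>s\}$. The Maskit coordinates, in Kra's normalization, realize $\T$ as a domain with $\mathbb H_2^n\subset\T\subset\mathbb H_0^n$; see \cite{kra1} and \cite[Corollary 1]{kra2}. Thus
\[
\mathbb H_{2s}^n\subset s\T\subset\mathbb H_0^n\qquad(s>0).
\]
Keep $g$ fixed and let $s\to0$. The Kobayashi metric and distance, the Bergman kernel and the K\"ahler-Einstein volume form are monotone under inclusion. So those of $s\T$ converge locally uniformly to those of $\mathbb H_0^n$. The Bergman kernels then converge with all derivatives. The K\"ahler-Einstein potentials solve $\det(\phi_{i\bar j})=e^\phi$, and their complex Hessians are locally bounded above and below by the equivalence with the Kobayashi metric. By the interior estimates of Calabi or Evans-Krylov, they too converge smoothly on compact sets.

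So both metrics tend to $\sum|d\tau_k|^2/2(\Im\tau_k)^2$. This limit is complete, so the distances converge as well. The Teichm\"uller norm tends to $\max_k|d\tau_k|/(2\Im\tau_k)$. The ratio of the limit norms on a coordinate vector is $\sqrt2$. The ratio of the limit distances between two distinct points of the diagonal $\tau_1=\dots=\tau_n$ is $\sqrt{2n}$.
\qed

\end{document}
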